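\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[A short proof of regularity by approximation]
{A short proof of the Derksen--Sidman\\ approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Derksen and Sidman bounds the Castelnuovo--Mumford regularity
of a graded module that has an approximation system. We prove it by one
induction along a long exact sequence of Ext modules, without taking
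hyperplane sections or making generic choices. The argument works over any
field and replaces the number of variables in the bound by the projective
dimension. It also covers generalized approximation systems and
co-approximations of submodules of free modules.
\end{abstract}
\maketitle

\section{Introduction}\label{section:1}

Fix an arbitrary field $k$, and write $\m$ for the ideal generated by the
variables in the standard graded polynomial ring $S=k[x_0,\ldots,x_n]$. By a
module we mean a finitely generated graded $S$-module. Maps preserve degrees
unless we say otherwise.

The purpose of this note is to give a short proof of the main theorem of
Derksen and Sidman \cite[Theorem 3.5]{DS}. That theorem bounds the regularity
of a module $M$ using the degrees of its generators and the regularities of a
family of quotients of $M$, called an approximation system. It grew out of
work on products \cite{CH} and intersections \cite{DS0} of linear ideals, and
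it has been used to bound the regularity of the logarithmic modules of a
hyperplane arrangement \cite{DS,saito,bath}.

The proof in \cite{DS} cuts $M$ and all of its approximations by a sequence
of general linear forms, chosen to be filter-regular on each of them. One
checks that the approximation system survives every cut, bounds the
$\m$-torsion of every section \cite[Theorem 3.3]{DS}, and returns to $M$ by a
formula of Conca and Herzog \cite[Proposition 1.2]{CH}. Conca, Nguyen and Vu
\cite{CNV} follow the same route in extending the theorem to approximations
that need not be surjective.

We leave $M$ and its approximations fixed, and cut the second argument of
$\ext^p(M,S)$ instead. There the powers of the variables are already a regular
sequence, and none of the steps above is needed. The approximations enter
through one observation: multiplication by a form that kills the kernel of
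$M\twoheadrightarrow M'$ factors through $M'$. Apart from the formal
properties of $\ext$ and of minimal resolutions, we use only Hilbert's syzygy
theorem.

Two of the ideas come from earlier work. Writing a power of a linear form as
a sum of elements that kill the individual kernels is a step in the proof of
\cite[Theorem 3.3]{DS}. Deducing the vanishing of cohomology from its
annihilators is a method developed by Nagel and Schenzel \cite{NS}, Miyazaki
and Vogel \cite{MV} and Chardin \cite{chardin}, among others. The closest
argument of this kind that we know is
\cite[Propositions 2.3 and 2.4]{chardin}, where forms that annihilate in a
range of degrees are used to embed graded pieces of the local cohomology of
$M$ in those of successive quotients of $M$.

We recall in \S\ref{section:2} how $\ext$ measures regularity, and we prove
the theorem in \S\ref{section:3}. In \S\ref{section:4} we obtain the versions
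for submodules of free modules that are used in applications.

\section{Working with regularity and Ext}\label{section:2}

This section fixes notation and records one standard lemma. The twist $M(t)$
is graded by $M(t)_e=M_{t+e}$. All $\ext$ modules are taken over $S$, and
$\ext^p(M,N)_e$ is the component of degree $e$.

\begin{defin}
Let $F_\bullet$ be the minimal graded free resolution of $M$. The module $M$
is \emph{$r$-regular} if, for every $p$, the basis elements of $F_p$ have
degree at most $r+p$. The infimum of such $r$ is $\reg(M)$, and the length of
$F_\bullet$ is $\pd(M)$.
\end{defin}

By the syzygy theorem, $\pd(M)\leq n+1$. The next lemma is the usual
description of regularity by $\ext$ (cf.~\cite[Proposition 20.16]{eisenbud}).
We include the usual proof.

\begin{lem}\label{lem: ext}
Let $M$ be a module.
\begin{itemize}
\item[(a)] If $M$ is $r$-regular and $N$ is zero in negative degrees, then
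$\ext^p(M,N)_e=0$ for $e<-r-p$.
\item[(b)] If $M\neq 0$, then $\ext^p(M,S)_{-\reg(M)-p}\neq 0$ for some $p$
with $0\leq p\leq\pd(M)$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), already $\Hom(F_p,N)_e=0$. For (b), take the largest $p$ such that
$F_p$ has a basis element of degree $\reg(M)+p$, and let $u\in\Hom(F_p,S)$ be
the dual basis element. The generators of $F_{p+1}$ have degree at most
$\reg(M)+p$ and map into $\m F_p$, so $u$ kills their images. Thus $u$ is a
cocycle of degree $-\reg(M)-p$. It is not a coboundary, since coboundaries
take values in $\m$.
\end{proof}

\section{Approximations}\label{section:3}

We now state the definition and the theorem of Derksen and Sidman, and give
the proof.

\begin{defin}[{\cite[Definition 3.1]{DS}}]
Let $t\geq 1$. Modules $M_1,\ldots,M_d$ form an \emph{approximation system of
degree $t$} for $M$ if there are surjections $\phi_i\colon M\to M_i$ and
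homogeneous ideals $I_i$ such that
\[
I_i\cdot\ker\phi_i=0\ \text{ for all } i
\qquad\text{and}\qquad
\m^t\subseteq I_1+\cdots+I_d .
\]
\end{defin}

Taking $a=r-(t-1)(n+1)$ below gives $\reg(M)\leq r$, which is
\cite[Theorem 3.5]{DS}. (For $M=0$ there is nothing to prove.)

\begin{thm}\label{thm: main}
Let $M\neq 0$ be generated in degrees at most $a$. If $M$ has an
approximation system $M_1,\ldots,M_d$ of degree $t$ with $\reg(M_i)\leq a-1$
for all $i$, then
\[
\reg(M)\leq a+(t-1)\pd(M)\leq a+(t-1)(n+1).
\]
\end{thm}

\begin{proof}
Put $N_j=S/(x_0^t,\ldots,x_{j-1}^t)$, so that $N_0=S$. We claim that for all
$p,j\geq 0$ with $p+j\leq n+1$,
\begin{equation}\label{eq: claim}
\ext^p(M,N_j)_e=0\qquad\text{if } e<-a-tp.
\end{equation}
The case $j=0$ proves the theorem, since with Lemma~\ref{lem: ext}(b) it gives
$\reg(M)+p\leq a+tp$ for some $p\leq\pd(M)$.

We use induction on $p$. A homomorphism $M\to N_j$ of degree $e<-a$ sends the
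generators of $M$ into negative degrees, so it is zero. This settles $p=0$.

Let $p\geq 1$ and $e<-a-tp$, so that
\begin{equation}\label{eq: degrees}
e+t\;<\;-a-t(p-1)\;\leq\;-(a-1)-p.
\end{equation}
Here $j\leq n$, and $x_j^t$ is a nonzerodivisor on $N_j$ with quotient
$N_{j+1}$. We therefore have an exact sequence
\[
\ext^{p-1}(M,N_{j+1})_{e+t}\longrightarrow
\ext^p(M,N_j)_e\xrightarrow{\ x_j^t\ }\ext^p(M,N_j)_{e+t}.
\]
The left term vanishes by induction, so it is enough to show that the right
map is zero. Write $x_j^t=f_1+\cdots+f_d$ with $f_i\in I_i$ homogeneous of
degree $t$. As $f_i$ kills $\ker\phi_i$, multiplication by $f_i$ factors as
$M\to M_i\to M(t)$. Hence its action on $\ext$ factors as
\[
\ext^p(M,N_j)_e\longrightarrow\ext^p(M_i,N_j)_{e+t}
\longrightarrow\ext^p(M,N_j)_{e+t}.
\]
The middle term is zero by \eqref{eq: degrees} and Lemma~\ref{lem: ext}(a).
So every $f_i$ kills $\ext^p(M,N_j)_e$, and so does their sum $x_j^t$.
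\end{proof}

The rest of the note records other consequences of this argument. The
approximation system was used only through the following condition, with
$s=a-1$:
\begin{itemize}
\item[$(*)$] For each $j$, the map $x_j^t\colon M\to M(t)$ is a sum of maps
that factor through $s$-regular modules.
\end{itemize}
We have therefore also proved:

\begin{cor}\label{cor: factor}
If $M\neq 0$ satisfies $(*)$ and is generated in degrees at most $s+1$, then
$\reg(M)\leq s+1+(t-1)\pd(M)$.
\end{cor}

In this generality the bound is sharp. The module $S/(x_0^t,\ldots,x_n^t)$
satisfies $(*)$ with $s=-1$, and its Koszul resolution shows that its
regularity is $(t-1)(n+1)$.

\begin{example}
In a \emph{generalized approximation system} \cite[\S 4]{CNV}, each $\phi_i$
is allowed to be the composite of an injection $\alpha_i\colon M\to Z_i$ and
a surjection $\beta_i\colon Z_i\to M_i$, where $I_i$ kills both
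$\coker\alpha_i$ and $\ker\beta_i$. Multiplication by a form $f\in I_i$ of
degree $t$ sends $Z_i$ into $\alpha_i(M)$ and kills $\ker\beta_i$. It thus
induces a map $M_i\to M(t)$ whose composite with $\phi_i$ is multiplication
by $f$. So $(*)$ holds for any $s\geq\max_i\reg(M_i)$, and
Theorem~\ref{thm: main} is valid for these systems too. This recovers
\cite[Theorem 4.12]{CNV}.
\end{example}

\section{The regularity of submodules of free modules}\label{section:4}

In applications the degrees of the generators of $M$ are often unknown. When
$\pd(M)\leq n$ we can do without them, because a spare variable lets the
induction begin one step earlier.

\begin{prop}\label{prop: depth}
If $M\neq 0$ satisfies $(*)$ and $\pd(M)\leq n$, then
\[
\reg(M)\leq s+t+(t-1)\pd(M).
\]
\end{prop}

\begin{proof}
Put $a=s+t$. By Lemma~\ref{lem: ext}(b) it suffices to prove
\eqref{eq: claim} for $p+j\leq n$. Start the induction at $p=-1$, where
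$\ext^p$ is zero. For $p\geq 0$ we have $j\leq n$, and the inductive step in
the proof of Theorem~\ref{thm: main} applies with \eqref{eq: degrees} replaced
by
\[
e+t<-a-t(p-1)=-s-tp\leq -s-p. \qedhere
\]
\end{proof}

The two parts of the next corollary give Corollaries 3.7 and 3.8 of
\cite{DS}. Part (a) is the form in which approximation is applied there to
combinations of linear ideals and to modules of derivations.

\begin{cor}
Let $M,M_1,\ldots,M_d$ be submodules of a free module $F$, and let
$I_1,\ldots,I_d$ be homogeneous ideals whose sum contains $\m^t$, where
$t\geq 1$. Then $M$ is $r$-regular in each of the following cases.
\begin{itemize}
\item[(a)] We have $t=1$, and $I_iM_i\subseteq M\subseteq M_i$ and
$\reg(M_i)\leq r-1$ for all $i$.
\item[(b)] We have $I_iM\subseteq M_i\subseteq M$ and
$\reg(M_i)\leq r-(t-1)n$ for all $i$.
\end{itemize}
\end{cor}

\begin{proof}
We may assume $M\neq 0$. Since $\pd(F/M)\leq n+1$, we have $\pd(M)\leq n$. Let
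$f\in I_i$ be a form of degree $t$. In the two cases, multiplication by $f$
factors respectively as
\[
M\hookrightarrow M_i\xrightarrow{\ f\ }M(1)
\qquad\text{and}\qquad
M\xrightarrow{\ f\ }M_i(t)\hookrightarrow M(t).
\]
So $(*)$ holds with $s=r-1$ in case (a), and with $s=r-(t-1)n-t$ in case (b).
Now apply Proposition~\ref{prop: depth}.
\end{proof}

\end{document}
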